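# Indefinite Stein fillings and the Borsuk–Ulam theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Lin determined the rank, signature and parity of the indefinite Stein fillings of a contact rational homology sphere whose spin$^c$ structure is self-conjugate and whose reduced Floer homology has rank one. His proof uses Pin(2)-monopole Floer homology. We give a proof in ordinary monopole Floer homology. For a suitable perturbation, the irreducible Floer complex has the homology of $S^0$ or $S^1$, up to a shift, and conjugation acts freely on it. A filling gives an equivariant chain map to this complex from the sphere $S^{b^+-1}$. The Borsuk–Ulam argument then bounds $b^+$.

## 1. Introduction

All Floer groups have coefficients in $\mathbb F=\mathbb Z/2$. For a spin$^c$ rational homology sphere $(Y,\mathfrak s)$, let $HM(Y,\mathfrak s)$ be the reduced monopole Floer homology, $h$ the Frøyshov invariant, and $d=-2h$. When $HM(Y,\mathfrak s)=\mathbb F$, we say that $(Y,\mathfrak s)$ has *Type I* if the generator has degree $d$, and *Type II* if it has degree $d-1$.

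**Theorem 1** (Lin [L3, Theorem 1]). *Let $(Y,\xi)$ be a contact rational homology sphere such that $\mathfrak s=\mathfrak s_\xi$ is self-conjugate and $HM(Y,\mathfrak s)=\mathbb F$. Let $W$ be a Stein filling that is not negative definite. Then $W$ has even intersection form, and*

- *in Type I, $b^+(W)=1$ and $b^-(W)=9-8h$;*
- *in Type II, $b^+(W)=2$ and $b^-(W)=10-8h$.*

**Previous work.** Stipsicz [St] treated $\pm\Sigma(2,3,11)$ using an embedding in the K3 surface. Iida and Taniguchi [IT] obtained related bounds for spin fillings under a hypothesis in Pin(2)-equivariant KO-theory. The only proof of Theorem 1 that I know of is Lin's. It uses:

1. Pin(2)-monopole Floer homology, which requires a Morse–Bott version of the whole theory [L2];
2. the Gysin sequence, to compute the Pin(2) Floer module in each type;
3. the Pin(2) cobordism maps on reducibles for every value of $b^+$, computed from obstructed moduli spaces [L1, L3];
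4. an embedding of $W$ in a minimal surface of general type, and the basic classes of such surfaces.

**What is new.** We prove Theorem 1 without any of these four ingredients. We work in the ordinary Floer complex of Kronheimer and Mrowka [KM], and the chains we construct count only isolated irreducible solutions. Both types follow from one inequality, given by a short algebraic lemma (Lemma 2). The key step is to choose the perturbation so that the irreducible complex has homology of rank two.

The proof applies unchanged to exact fillings with $b_1=0$. It also reproves the theorem of Hanselman, Kutluhan and Lidman [HKL] that Types I and II are the only possibilities (Corollary 4).

**Borrowed ideas.** The dependence of irreducible Floer homology on the degree of the reducible was studied by Frøyshov [Fr]. The free action of conjugation on irreducibles is the basis of Morgan and Szabó's theorem [MS]. Baraglia [Ba] used the antipodal sphere of self-dual perturbations on closed manifolds. Conjugation-invariant perturbations appear in [L2]. Our argument that $W$ is spin is a variant of those in [Gh] and [L3].

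## 2. Standard facts

We use three facts about ordinary monopole Floer homology. Section 4 also uses the standard Fredholm, compactness and gluing theory of [KM].

**(F1)** [KM, §§3, 39.1]. The reduced group is the kernel of $p_*:\widehat{HM}(Y,\mathfrak s)\to\overline{HM}(Y,\mathfrak s)$. The group $\overline{HM}$ is one-dimensional in each degree in $d+2\mathbb Z$ and zero otherwise. The image of $p_*$ is the part of degree less than $d$.

**(F2)** [KM, §§3.4–3.6, 28.3]. Let $W$ be a compact connected 4-manifold with boundary $Y$, and let $W^*=W\cup([0,\infty)\times Y)$. For each spin$^c$ structure $\mathfrak t$ extending $\mathfrak s$, counting isolated monopoles on $W^*$ gives a homogeneous class $\psi(W,\mathfrak t)\in\widehat{HM}(Y,\mathfrak s)$. Only finitely many of these are nonzero in a given degree. If $b^+(W)>0$, they all lie in $HM(Y,\mathfrak s)$. By conjugation symmetry, $\psi(W,\mathfrak t)\ne0$ if and only if $\psi(W,\bar{\mathfrak t})\neq0$. If $\mathfrak t$ is spin and $b_1(W)=0$, the degree of $\psi(W,\mathfrak t)$ is
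$$k=-1-b^+(W)-\tfrac14\sigma(W).\tag{1}$$

**(F3)** If $W$ is an exact filling of $(Y,\xi)$, then $\sum_{\mathfrak t}\psi(W,\mathfrak t)\neq0$, where $\mathfrak t$ runs over the extensions of $\mathfrak s_\xi$. Indeed, the pairing of this sum with the contact class is the sum of the monopole invariants of $(W,\xi)$ [KMOS, §6]. For an exact symplectic form, these invariants are $1$ for the canonical spin$^c$ structure and $0$ for all others [KM97, Theorem 1.1].

## 3. Proof of the theorem

A *free complex* is a finite-dimensional graded chain complex $C$ over $\mathbb F$ with a degree-preserving chain involution $\jmath$ that permutes a basis without fixed points. An *$n$-sphere of degree $k$* in $C$ is a sequence of chains $z_i\in C_{k+i}$, $0\le i\le n$, such that
$$\partial z_0=0,\qquad \partial z_i=(1+\jmath)z_{i-1}\quad(1\le i\le n).$$
This is the same as an equivariant chain map from the cellular complex of $S^n$, with two antipodal cells in each dimension. The next lemma adapts the usual transfer proof of the Borsuk–Ulam theorem.

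**Lemma 2.** *Let $C$ be a free complex, $w\in C_d$ a $\jmath$-invariant cycle, and $z_0,\dots,z_n$ an $n$-sphere of degree $k$. If $H(C)$ is nonzero and spanned by $[w]$ and $[z_0]$, then $k+n\le d$.*

*Proof.* Put $\tau=1+\jmath$. By freeness, $\ker\tau=\operatorname{im}\tau$. Call this subcomplex $I$. The sequence $0\to I\to C\xrightarrow{\tau}I\to0$ gives an exact sequence
$$\cdots\to H_i(I)\to H_i(C)\xrightarrow{\ \tau_*\ }H_i(I)\xrightarrow{\ \delta\ }H_{i-1}(I)\to\cdots.$$
In particular $H(I)\ne0$. Since $\tau w=0$, the image of $\tau_*$ is spanned by $[\tau z_0]$.

A nonzero class of lowest degree in $H(I)$ is killed by $\delta$, so it lies in the image of $\tau_*$. Hence $[\tau z_0]\ne0$, and $\ker\tau_*$ is spanned by $[w]$.

A nonzero class of highest degree in $H(I)$ is not in the image of $\delta$, so it maps to a nonzero element of $\ker\tau_*$. Hence the highest degree of $H(I)$ is $d$.

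Finally, each $\tau z_i$ is a cycle in $I$, and $\delta[\tau z_i]=[\tau z_{i-1}]$. So $[\tau z_n]$ is a nonzero class of degree $k+n$. ∎

The geometric input is the following proposition, proved in Section 4. It makes no assumption on the rank of $HM$.

**Proposition 3.** *Let $(W,\mathfrak t)$ be a compact connected spin 4-manifold with $b_1=0$ and $b^+\geq1$, whose boundary is a rational homology sphere $(Y,\mathfrak s)$. Define $k$ by (1). Then*
$$d-k\equiv b^+-1\pmod 2.$$
*Moreover, there are a free complex $C$, a $\jmath$-invariant cycle $w\in C_d$, a $(b^+-1)$-sphere $(z_i)$ of degree $k$ in $C$, and a graded isomorphism*
$$H(C)/\langle[w]\rangle\cong HM(Y,\mathfrak s)$$
*that sends $[z_0]$ to $\psi(W,\mathfrak t)$.*

*Proof of Theorem 1.* A Stein domain has handles of index at most two, so $H_1(Y)\to H_1(W)$ is onto and $b_1(W)=0$. The intersection form is nondegenerate and not negative definite, so $b^+\ge1$.

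By (F2), every $\psi(W,\mathfrak t)$ lies in $HM(Y,\mathfrak s)=\mathbb F$. By (F3), the number of $\mathfrak t$ with $\psi(W,\mathfrak t)\ne0$ is odd. Conjugation is an involution of this set, so it fixes some $\mathfrak t$. A self-conjugate spin$^c$ structure comes from a spin structure. Thus $W$ is spin and its intersection form is even.

For this $\mathfrak t$, the class $\psi(W,\mathfrak t)$ generates $HM(Y,\mathfrak s)$. So in Proposition 3, $H(C)$ is nonzero and spanned by $[w]$ and $[z_0]$. With Lemma 2 we get
$$0\le b^+-1\le d-k,\qquad b^+-1\equiv d-k\pmod 2.$$
In Type I we have $d-k=0$, so $b^+=1$. In Type II we have $d-k=1$, so $b^+=2$. By (1), $b^-=4k+4+5b^+$. This is $9-8h$ in Type I and $10-8h$ in Type II. ∎

**Corollary 4** ([HKL]). *If $\mathfrak s$ is self-conjugate and $HM(Y,\mathfrak s)=\mathbb F$, then $(Y,\mathfrak s)$ has Type I or Type II.*

*Proof.* Let the generator have degree $m$. Every spin 3-manifold bounds a spin 4-manifold with $b_1=0$ and $b^+\ge1$, so Proposition 3 supplies $C$ and $w$. A cycle representing the generator is a $0$-sphere of degree $m$. Lemma 2 gives $m\le d$. By duality, reversing the orientation replaces $m$ by $-1-m$ and $d$ by $-d$. So also $m\ge d-1$. ∎

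## 4. Proof of Proposition 3

Write a configuration on $Y$ or $W^*$ as $(a,\Psi)$, where $a$ is an imaginary 1-form added to the spin connection. The spinor bundles are quaternionic, and conjugation is the map
$$\jmath(a,\Psi)=(-a,\Psi j).$$
It preserves the Chern–Simons–Dirac functional and the Seiberg–Witten equations, and induces an involution on gauge equivalence classes. It fixes no irreducible class, because $\Psi j$ is pointwise orthogonal to $\mathbb C\Psi$.

The complex $C$ will be the irreducible part of the Floer complex. The admissible perturbations of [KM] give the Dirac operator simple spectrum, so they cannot be $\jmath$-invariant. We therefore first count solutions for a symmetric perturbation, without blowing up the configuration space. We then check that the counts persist for a nearby admissible perturbation.

### Step 1. Placing the reducible

Let $D$ be the spin Dirac operator of $Y$. Let $\Pi_1,\dots,\Pi_N$ be the projections onto mutually orthogonal quaternionic lines of eigenspinors. For configurations with $d^*a=0$, put
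$$f_0(a,\Psi)=g\big(\|\Pi_1\Psi\|^2,\dots,\|\Pi_N\Psi\|^2\big),$$
where $g$ is smooth, compactly supported, and equal to $\frac12\sum c_ix_i$ near $0$. Extend $f_0$ by gauge invariance. It is a $\jmath$-invariant cylinder function in the sense of [KM, §11.1].

The gradient $\mathfrak q_0$ of $f_0$ vanishes on reducibles. So $\theta=[0,0]$ is the only reducible critical point of the perturbed functional. The spinor part of the Hessian at $\theta$ is $D'=D+\sum c_i\Pi_i$. Choose the lines and constants so that $D'$ is invertible. Let $D'_W$ be the Dirac operator on $W^*$, modified to equal $\partial_t+D'$ on the end, and put
$$e=-\tfrac14\sigma(W)-2\operatorname{ind}_{\mathbb C}D'_W.\tag{2}$$

Every perturbation near $\mathfrak q_0$ still has exactly one reducible critical point. It is nondegenerate, and we still call it $\theta$. For an admissible perturbation, the critical points over $\theta$ in the blow-up form a basis $\{\theta_i\}_{i\in\mathbb Z}$ of $\overline{HM}$. Here $\theta_i$ has degree $e+2i$, and it is boundary-unstable exactly when $i<0$. (See [KM, §§10.3, 14.4, 28.3], or the summary in [LRS, §2].)

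By (F1), $e\equiv d\pmod2$. Together with (1) and (2), this proves the congruence in the proposition.

Moving the eigenvalue of one quaternionic line across zero changes the index in (2) by $\pm2$, and hence $e$ by $\mp4$. Since $D$ has infinitely many eigenvalues of each sign, we can arrange that
$$e=d\quad\text{or}\quad e=d+2.\tag{3}$$

### Step 2. A sphere of equations without reducibles

The space $\mathcal H^+$ of imaginary $L^2$ harmonic self-dual forms on $W^*$ has dimension $b^+$ [APS, §4]. Fix a nonzero bump function $\chi\geq0$ in the interior of $W$. For $v$ in the unit sphere $S\subset\mathcal H^+$, add $\chi v$ to the curvature equation.

With the perturbation $\mathfrak q_0$ on the end, a finite-energy reducible solution would satisfy $d^+a=\chi v$. Pairing with $v$ and applying Stokes' theorem would give $\int\chi|v|^2=0$, contrary to unique continuation. So there are no reducible solutions for any $v\in S$.

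Let $\mathcal P$ be a large Banach space of tame perturbations [KM, §11.6], built from a $\jmath$-invariant family of cylinder functions containing $f_0$. A *datum* is a pair $(\mathfrak q,\mathfrak p)$, where $\mathfrak q\in\mathcal P$ is close to $\mathfrak q_0$ and $\mathfrak p:S\to\mathcal P$ is smooth and $C^1$-small. The equations on $W^*$ with parameter $v$ use $\chi v$ in the interior, $\mathfrak q$ on the end, and $\mathfrak p_v$ as the auxiliary perturbation on a collar [KM, §24.1]. By compactness, there are still no reducible solutions.

Call a datum *symmetric* if $\jmath\mathfrak q=\mathfrak q$ and $\jmath\mathfrak p_v=\mathfrak p_{-v}$. In that case $\jmath$ carries solutions with parameter $v$ to solutions with parameter $-v$.

Divide $S$ into open hemispheres $\pm\Delta_i$ of dimension $i$, for $0\le i\le b^+-1$. For such a cell $\Delta$ and a critical point $\beta$, let $M(\Delta;\beta)$ be the moduli space of solutions on $W^*$ with parameter in $\Delta$ and limit $\beta$. Let $\breve M(\alpha,\beta)$ be the moduli space of nonconstant trajectories from $\alpha$ to $\beta$, modulo translation. The functional is single-valued and strictly decreases along these trajectories, so none runs from $\theta$ to itself. All these moduli spaces therefore consist of irreducibles.

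As usual, we use a small exponential weight on an end with limit $\theta$ (compare [Fr, §4]). Write $|\alpha|$ for the degree of an irreducible critical point, and put $|\theta|=e$. The index formula gives the formal dimensions
$$
\begin{aligned}
\dim M(\Delta;\beta)&=k+\dim\Delta-|\beta|,\\
\dim\breve M(\alpha,\beta)&=|\alpha|-|\beta|-1\qquad(\alpha\neq\theta),\\
\dim\breve M(\theta,\beta)&=e-|\beta|-2 .
\end{aligned}\tag{4}
$$
The extra $-1$ in the last line comes from the stabilizer $S^1$ of $\theta$. Thus a break at an irreducible lowers the total dimension by one, and a break at $\theta$ lowers it by two.

### Step 3. Symmetric transversality

*There is a symmetric datum for which all critical points are nondegenerate and all the spaces in (4) are regular.*

We follow the Sard–Smale arguments of [KM], first for irreducible critical points (§12.5), then for trajectories (§15.1), and then on $W^*$ (§24.4). We need only check that symmetric perturbations suffice to kill the cokernels.

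Let $V$ be a nonzero element of the cokernel at an irreducible critical point $\alpha$, or along a nonconstant trajectory $\gamma$. The arguments in [KM] produce a cylinder function $f$ whose gradient pairs nontrivially with $V$. It is pulled back from a finite-dimensional space, where it can be supported arbitrarily near the image of $\alpha$, or of a point $\gamma(t_0)$. For trajectories it also vanishes on a fixed neighbourhood of the critical set, which we take to be $\jmath$-invariant.

Now $\jmath\alpha\ne\alpha$. Likewise $\gamma(t_0)$ is not in the closure of $\jmath\gamma$. It is not a critical point, and if $\gamma(t_0)=\jmath\gamma(t)$, then comparing values of the invariant functional gives $t=t_0$, contradicting freeness.

Cylinder functions separate points [KM, §11.2], and the closure of $\jmath\gamma$ is compact. So we may take $f$ to vanish near $\jmath\alpha$, or near $\jmath\gamma$. The invariant function $f+f\circ\jmath$ then has the same nonzero pairing with $V$.

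On $W^*$, we have $v\ne-v$, so symmetry places no restriction on $\mathfrak p$ near any one point $v\in S$. The argument of [KM] therefore applies on each cell without change.

### Step 4. The counts are stable

Fix a datum as in Step 3.

*Its critical set, and its moduli spaces of dimension at most zero, are finite and in natural bijection with those of every sufficiently close datum.*

By the implicit function theorem, each critical point and each isolated solution persists and is locally unique. Suppose that there were additional ones for a sequence of data converging to the fixed datum. By compactness [KM, §§10.7, 11.6, 16.2, 24.5], a subsequence would converge to a critical point, or to a possibly broken solution, of the fixed datum.

By (4), a broken limit, or a limit over a lower-dimensional cell, would have a piece in a moduli space of negative dimension. Such spaces are empty by regularity. So the limit is unbroken, and uniform exponential decay [KM, §13] gives convergence on the ends as well. This contradicts local uniqueness. The same compactness argument, with the datum held fixed, gives finiteness.

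Now choose a nearby datum that is generic in the sense of [KM]. Thus its perturbation on $Y$ is admissible, and its moduli spaces on $W^*$ are regular over every cell. The bijections above transport $\jmath$ to a free involution of its irreducible critical points. *All counts of isolated solutions in (4) are invariant under this involution, with $\Delta$ replaced by $-\Delta$.*

### Step 5. The complex

We use this last datum. Let $C$ be spanned by the irreducible critical points, and let $C^u$ be spanned by the $\theta_i$ with $i<0$. The complex computing $\widehat{HM}$ is $\widehat C=C\oplus C^u$, in which $\theta_i$ has degree $e+2i+1$. The reducible differential $\bar\partial$ vanishes by parity, so the differential of [KM, §22.1] is
$$\widehat\partial=\begin{pmatrix}\partial&\partial^u_o\\0&0\end{pmatrix}.$$
Here $\partial$ counts isolated trajectories between irreducibles. By Step 4, $(C,\partial)$ is a free complex.

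**The sphere.** Put
$$z_i=\sum_{\beta}\#M(\Delta_i;\beta)\,\beta\in C_{k+i},$$
where $\beta$ runs over the irreducibles of degree $k+i$. By Step 4, the same count over $-\Delta_i$ gives $\jmath z_i$. There are no reducible solutions on $W^*$, so the cycle defining $\psi(W,\mathfrak t)$ at the parameter $\Delta_0$ has no $C^u$ component. This cycle is $z_0$.

For $i\geq1$ and an irreducible $\beta$ of degree $k+i-1$, the solutions over the closure of $\Delta_i$ with limit $\beta$ form a 1-manifold. Its boundary consists of the solutions over $\pm\Delta_{i-1}$. A break at $\theta$ would cost two dimensions, so its ends correspond to solutions broken once at an irreducible [KM, §§24.6–24.7]. Counting ends and boundary points gives
$$\partial z_i=(1+\jmath)z_{i-1}.$$

**The cycle $w$.** If $e=d$, put $w=0$. If $e=d+2$, put $w=\widehat\partial\theta_{-1}\in C_d$, which is a cycle. We claim that the coefficient of $\beta$ in this cycle is $\#\breve M(\theta,\beta)$. By Step 4, the claim implies $\jmath w=w$.

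A trajectory from $\theta$ to $\beta$ is irreducible, so it lifts uniquely to the blow-up. Along it, $\Lambda=-\frac{d}{dt}\log\|\Psi\|$ is nonincreasing up to an integrable error [KM, §§10.9, 16.3]. Since $\|\Psi\|\to0$ as $t\to-\infty$, the function $\Lambda$ has a finite nonpositive limit there. By compactness in the blow-up, the lift therefore starts at some $\theta_i$ with $i<0$. For $|\beta|=d=e-2$, the space of trajectories from $\theta_i$ to $\beta$, modulo translation, has dimension $2i+2$. So $i=-1$, which proves the claim.

**The homology.** The sequence $0\to C\to\widehat C\to C^u\to0$ gives an exact sequence
$$\widehat{HM}\xrightarrow{\ \pi\ }C^u\xrightarrow{\ \widehat\partial\ }H(C)\longrightarrow\widehat{HM}\xrightarrow{\ \pi\ }C^u .$$
By the definition of $p_*$ [KM, §22.2], the map $\pi$ is $p_*$ followed by the projection of $\overline{HM}$ onto the span of the $\theta_i$ with $i<0$.

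By (F1), the image of $p_*$ is spanned by the $\theta_i$ with $e+2i<d$. In the two cases of (3), these are the $\theta_i$ with $i\le-1$ and with $i\le-2$, respectively. In either case the projection is injective on this image, so $\ker\pi=\ker p_*=HM(Y,\mathfrak s)$. The cokernel of $\pi$ is zero if $e=d$, and is spanned by $\theta_{-1}$ if $e=d+2$.

Hence $H(C)\to\widehat{HM}$ has image $HM(Y,\mathfrak s)$ and kernel spanned by $[w]$. It sends $[z_0]$ to $\psi(W,\mathfrak t)$. This proves Proposition 3. ∎
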